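\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\key}[1]{\mathsf{#1}}
\newcommand{\tr}[2]{\{#1\}\mbox{-}\{#2\}}
\newcommand{\ff}[1]{[\![#1]\!]}
\newcommand{\emp}{\key{emp}}
\newcommand{\true}{\key{true}}
\newcommand{\false}{\key{false}}
\newcommand{\myskip}{\key{skip}}
\newcommand{\free}{\key{free}}
\newcommand{\ifz}{\key{ifz}}
\newcommand{\fix}{\key{fix}}
\newcommand{\mylet}[2]{\key{let}\ #1\ \key{in}\ #2}
\newcommand{\wrong}{\mathit{wrong}}
\newcommand{\spec}{\mathit{spec}}
\newcommand{\Loc}{\mathit{Loc}}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\Aux}{\mathit{Aux}}
\newcommand{\Plays}{\mathit{Plays}}
\newcommand{\Prog}{\key{Prog}}
\newcommand{\Env}{\key{Env}}
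\newcommand{\Sys}{\mathbf{S}}
\newcommand{\Valid}{\mathbf{V}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\nil}{[\,]}

\title{The Greatest Sound Extension of Separation-logic Typing\\
with Higher-order Frame Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Birkedal, Torp-Smith and Yang proved the soundness of a separation-logic type
system with higher-order frame rules for idealized algol with heaps. We prove
the strongest possible form of their theorem. The system has a greatest sound
extension, at all orders and for arbitrary assertions. A term has a type in this
extension exactly when it wins a finite ownership game on each of its traces.
From this we obtain the strongest conjunction rule that is compatible with
imprecise invariants. We also prove that the original subtyping rules derive
every sound rule schema whose assertions are built from metavariables by
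separating conjunction.
\end{abstract}

\section{Introduction}

The frame rule of separation logic~\cite{Rey02} lets the proof of a command
ignore the part of the heap that the command does not use. With procedures one
wants more: a client should be able to ignore an invariant that its arguments
maintain among themselves. O'Hearn, Yang and Reynolds~\cite{OYR} gave a
second-order frame rule for this purpose. Birkedal, Torp-Smith and
Yang~\cite{BTY} obtained such rules at every order, as subtypings in a system
whose types are specifications. We call that system $\Sys$. Their main theorem
gives it a sound and coherent semantics.

Later work carried soundness over to relational models~\cite{BY08}, to
higher-order store~\cite{SBRY11} and to stronger frame rules~\cite{SBP13}. These
theorems show that a given list of rules can be trusted. They do not say what
else could be added, and it is not obvious that this question has a single
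answer, because rules that are sound separately can be unsound together.
Reynolds found that the second-order frame rule and Hoare's conjunction rule are
such a pair~\cite{OYR}. For this reason \cite{BTY} either omits conjunction or
admits only precise invariants.

We show that for $\Sys$ the question does have a single answer. Soundness has
its usual meaning here: a program verified against specifications of library
procedures must be correct for all local commands that meet those
specifications. Our results are as follows.
\begin{enumerate}
\item There is a sound extension $\Valid$ of $\Sys$ that contains every other
sound extension. Membership in $\Valid$ is characterized by finite games, with
no restriction on the order of types or on the assertions
(Theorem~\ref{thm:main}).
\item A rule that combines postconditions $Q_1,\dots,Q_m$ into $Q$ is compatible
with $\Sys$ if and only if $Q$ \emph{covers} $Q_1,\dots,Q_m$. Covering is a
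condition on the postconditions alone, so the invariants may be imprecise
(Theorem~\ref{thm:conj}).
\item A subtyping schema whose assertions are $*$-products of metavariables is
sound if and only if it is derivable in $\Sys$, and this can be decided by
comparing adjacent triples (Theorem~\ref{thm:frame}). In this sense $\Sys$ has
all the sound higher-order frame rules.
\end{enumerate}

Here is the idea behind the first result. A trace of a term records the calls
and returns that it exchanges with its environment, and the heap at each of
them. On a fixed trace, the two sides take turns to say which cells they hand
over and which they keep. This game is finite, so one side wins. From the
winning positions we build an invariant, and with it a term that is typable in
$\Sys$ and replays the winner's half of the trace. If the environment wins, this
term is a verified client that makes the program fail. If the program wins, the
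term can replace the program in the given execution, and the soundness of $\Sys$
applies to the result. Thus one construction gives both halves of the theorem.

Sections~\ref{sec:storage} and~\ref{sec:lang} recall the assertions and the type
system, and define sound extensions. Section~\ref{sec:sem} introduces the games
and proves the main theorem. Sections~\ref{sec:conj} and~\ref{sec:frame} apply
it to conjunction and to frame rules. We end with related work and with the
questions that remain open.

\section{Storage Model and Assertion Language}\label{sec:storage}

Let $\Val$ be the integers and $\Loc$ the positive integers. A \emph{heap} is a
finite partial map from $\Loc$ to $\Val$. We write $\nil$ for the empty heap and
$h\cdot h'$ for the union of heaps with disjoint domains. A \emph{predicate} is
a set of heaps, and $p*q$ is the set of all defined $h\cdot h'$ with $h\in p$
and $h'\in q$. Expressions and assertions are those of~\cite{BTY}, with their
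classical interpretation:
\begin{align*}
E&::= i\mid 0\mid 1\mid E+E\mid E-E,\\
P&::= E=E\mid E\mapsto E\mid\emp\mid P*P\mid\true\mid P\wedge P\mid P\vee P
\mid\neg P\mid\forall i.P\mid\exists i.P.
\end{align*}
We identify a closed expression with its value and a closed assertion with its
predicate. Every finite set of heaps is an assertion. Nothing below changes if
the assertion language is made richer.

A \emph{local command} is a map $c$ from heaps to sets of \emph{outcomes}, an
outcome being a heap or $\wrong$, such that
\[
\wrong\notin c(h)\quad\Longrightarrow\quad
c(h\cdot h_0)\subseteq c(h)*\{h_0\}
\]
whenever $h\cdot h_0$ is defined. Local commands are closed under pointwise
unions, and so form a complete lattice. The command $c$ \emph{satisfies}
$\tr pq$ if $c(h)\subseteq q$ for all $h\in p$.

We need one family of local commands, the best local actions of~\cite{COY07}.
Call $f$ a \emph{$p$-remainder} of $h$ if $h=a\cdot f$ for some $a\in p$. Put
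\[
\spec(p,q)(h)=\bigcap\{\,q*\{f\}\mid f\text{ is a $p$-remainder of }h\,\}.
\]
If $h$ has no $p$-remainder, this is the set of all outcomes, including
$\wrong$.

\begin{lem}\label{lem:spec}
The command $\spec(p,q)$ is local and satisfies $\tr pq$.
\end{lem}
\begin{proof}
Suppose that $h$ has a $p$-remainder. For each such remainder $f$, the heap
$f\cdot h_0$ is a $p$-remainder of $h\cdot h_0$. So every outcome from
$h\cdot h_0$ has the form $h'\cdot h_0$, with $h'\in q*\{f\}$ for all these $f$.
This is locality. If $h\in p$, then $\nil$ is a $p$-remainder, so all outcomes
lie in $q$.
\end{proof}

\section{Programming Language}\label{sec:lang}

The language is call-by-name, and its integer variables $i$ are immutable. Its
types and terms are
\begin{align*}
\theta::={}&\tr PQ\mid\theta\to\theta\mid\Pi_i\theta\mid\theta\otimes P,\\
M::={}&x\mid\lambda x.M\mid MM\mid\lambda i.M\mid ME\mid\fix\,M\mid
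\ifz\,E\,M\,M\mid\myskip\mid M;M\\
&\mid\mylet{i=\key{new}}M\mid\free(E)\mid[E]:=E\mid\mylet{i=[E]}M.
\end{align*}
Erasing the assertions from a type leaves a simple type. A \emph{judgment}
$\Gamma\vdash_\Delta M:\theta$ has its free integer variables in $\Delta$, and
is always assumed to be simply typed after erasure. It need not be derivable.
Bound variables are kept distinct. Figure~\ref{fig:rules} lists the rules
of~$\Sys$.

\begin{figure}[t]
\small
\begin{gather*}
\Gamma,x:\theta\vdash x:\theta\qquad
\frac{\Gamma,x:\theta\vdash M:\theta'}{\Gamma\vdash\lambda x.M:\theta\to\theta'}\qquad
\frac{M:\theta\to\theta'\quad N:\theta}{MN:\theta'}\qquad
\frac{M:\theta\to\theta}{\fix\,M:\theta}\\[1ex]
\frac{\Gamma\vdash_{\Delta,i}M:\theta}{\Gamma\vdash_\Delta\lambda i.M:\Pi_i\theta}\qquad
\frac{M:\Pi_i\theta}{ME:\theta[E/i]}\qquad
\frac{M:\theta\quad\theta\preceq\theta'}{M:\theta'}\qquad
\myskip:\tr PP\\[1ex]
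\frac{M:\tr P{P'}\quad N:\tr{P'}Q}{M;N:\tr PQ}\qquad
\frac{M:\tr{P\wedge E{=}0}Q\quad N:\tr{P\wedge E{\ne}0}Q}{\ifz\,E\,M\,N:\tr PQ}\\[1ex]
\free(E):\tr{E\mapsto-}{\emp}\qquad [E]:=E':\tr{E\mapsto-}{E\mapsto E'}\\[1ex]
\frac{\Gamma\vdash_{\Delta,i}M:\tr{i\mapsto-*P}Q}
{\Gamma\vdash_\Delta\mylet{i=\key{new}}M:\tr PQ}\qquad
\frac{\Gamma\vdash_{\Delta,i}M:\tr{E\mapsto i*P}Q}
{\Gamma\vdash_\Delta\mylet{i=[E]}M:\tr{\exists i.\,E\mapsto i*P}Q}
\end{gather*}
Omitted contexts are the same throughout a rule, and $i$ is not free in a
conclusion that binds it. Subtyping is the least preorder for which $\to$ is
contravariant on the left and covariant on the right, $\Pi_i$ and
$(-)\otimes R$ are covariant, and the following hold, where $\simeq$ means
subtyping in both directions:
\begin{gather*}
\tr PQ\preceq\tr{P'}{Q'}\ \text{ if $P'$ entails $P$ and $Q$ entails $Q'$},\qquad
\theta\preceq\theta\otimes R,\\
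\tr PQ\otimes R\simeq\tr{P*R}{Q*R},\qquad
(\theta\to\theta')\otimes R\simeq\theta\otimes R\to\theta'\otimes R,\\
(\Pi_i\theta)\otimes R\simeq\Pi_i(\theta\otimes R),\qquad
(\theta\otimes Q)\otimes R\simeq\theta\otimes(Q*R).
\end{gather*}
\caption{The type system $\Sys$ of~\cite{BTY}}\label{fig:rules}
\end{figure}

The standard semantics $\ff-$ ignores assertions. It interprets triple types by
the lattice of local commands, arrows by continuous functions, $\Pi_i$ by
$\Val$-indexed products, and $\fix$ by least fixed points.

The operational semantics reduces in contexts
$U::=[\cdot]\mid U;M\mid UM\mid UE$. It has the $\beta$-rules, the steps
$\fix\,M\to M(\fix\,M)$ and $\myskip;M\to M$, and the evident steps for $\ifz$
and the heap operations. Allocation picks any unused location and any initial
value. Access to an unallocated cell \emph{faults}, that is, has the outcome
$\wrong$. We also allow constants that denote integer-indexed families of local
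commands. Applied to its integers, such a constant produces any outcome of the
corresponding command in one step. We use the standard computational adequacy
of this semantics (cf.~\cite[Section~4.3]{BTY}): the outcomes of the finite
runs of a closed command $C$ from $h$ are the elements of $\ff C(h)$.

Two derived forms will be useful. The divergent term $\Omega=\fix\,\lambda x.x$
has every type. For a location $u$, put
\[
M\oplus N\;=\;\mylet{i=\key{new}}{(\free(i);\ \ifz\,(i-u)\,M\,N)}.
\]
If $M$ and $N$ have type $\tr PQ$, so does $M\oplus N$. From a heap that does
not contain $u$, it can proceed to either branch with the heap unchanged.

A \emph{first-order type} is a closed type
$\kappa=\Pi_{i_1}\cdots\Pi_{i_k}\tr PQ$ with $k\ge0$. An \emph{implementation}
of $\kappa$ is a $\Val^k$-indexed family of local commands that satisfy the
corresponding instances of the triple.

\begin{defi}\label{def:sound}
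An \emph{extension} of $\Sys$ is a set of judgments closed under the rules of
$\Sys$. It is \emph{sound} if, for each of its closed judgments of the form
\[
\vdash C:\kappa_1\to\cdots\to\kappa_m\to\tr AB\qquad(m\ge0)
\]
with first-order $\kappa_j$, and for all implementations $c_j$ of $\kappa_j$,
the command $\ff C\,c_1\cdots c_m$ satisfies $\tr AB$.
\end{defi}

Adding any typing or subtyping rules to $\Sys$ yields an extension. The
soundness of the least extension, $\Sys$ itself, follows from the main theorem
of~\cite{BTY}.

\section{Semantics}\label{sec:sem}

We first restate the soundness of $\Sys$ in a form that allows auxiliary cells.
We then define plays and the ownership game, construct the terms that replay a
winner's moves, and prove the main theorem.

\subsection{Auxiliary Cells}

Fix an infinite set $\Aux$ disjoint from $\Val$. An \emph{extended heap} is a
finite partial map from $\Loc\cup\Aux$ to $\Val$. Ordinary assertions keep their
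denotations, so they hold only of heaps without auxiliary cells. The heap
operations and ordinary local commands ignore auxiliary cells and leave them
unchanged. Section~\ref{sec:storage} applies verbatim to extended heaps. In this
subsection a type may also use sets of extended heaps as assertions. Auxiliary
cells are only a proof device, and do not occur in the statement of any theorem.

For a closed type $\theta$ and a set $p$ of extended heaps, define a subset
$\KK[\theta]_p$ of the standard domain over extended heaps:
\begin{align*}
\KK[\tr PQ]_p&=\{c\mid c\text{ satisfies }\tr{P*p}{Q*p}\},\\
\KK[\theta\otimes R]_p&=\KK[\theta]_{R*p},\\
\KK[\Pi_i\theta]_p&=\{f\mid f(v)\in\KK[\theta[v/i]]_p\text{ for all }v\},\\
\KK[\theta\to\theta']_p&=\{f\mid f(\KK[\theta]_{p*q})\subseteq\KK[\theta']_{p*q}
\text{ for all }q\}.
\end{align*}
This is the unary version of the model of~\cite{BTY}.

\begin{lem}\label{lem:kripke}
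Each $\KK[\theta]_p$ contains $\bot$, is closed under finite and directed joins,
and is contained in $\KK[\theta]_{p*q}$. If $\vdash M:\theta$ is derivable in
$\Sys$, then $\ff M\in\KK[\theta]_{\emp}$.
\end{lem}
\begin{proof}
The first sentence follows by induction on $\theta$. At triple types, the
inclusion is locality.

Next, $\theta\preceq\theta'$ implies $\KK[\theta]_p\subseteq\KK[\theta']_p$ for
all $p$ and all values of the integer variables. The frame axiom is the
inclusion just proved. The distribution axioms are equalities, because $*$ is
associative and commutative. The remaining cases are immediate.

Finally, by induction on the derivation of $\Gamma\vdash_\Delta M:\theta$, the
denotation of $M$ maps $\KK[\Gamma]_p$ into $\KK[\theta]_p$ for every $p$ and
all values of $\Delta$. Abstraction uses
$\KK[\Gamma]_p\subseteq\KK[\Gamma]_{p*q}$, application takes $q=\emp$, and
$\fix$ uses $\bot$ and directed joins. The rules for commands remain true with
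the extra conjunct $p$: an accessed cell is described by the precondition, and a
new cell is disjoint from the whole heap.
\end{proof}

\subsection{Plays}

By the distribution axioms we may take types to be free of $\otimes$. A type is
then a list of binders, each of the form $\Pi_i$ or $\varphi\to$, followed by a
triple, its \emph{head}.

A \emph{name} is a variable with a closed type. A \emph{call} of a name supplies
an integer for each $\Pi$-binder of its type and \emph{introduces} a fresh name
for each arrow binder. Substituting the integers gives closed types to the new
names, and gives a closed head $\tr AB$. The \emph{label} of the call is $A$,
and the label of its \emph{return} is $B$.

A \emph{play} of a closed type $\theta$ is a sequence
$\pi=(m_1,h_1)\cdots(m_n,h_n)$ of moves paired with heaps, where $n\ge1$. The
odd moves belong to the player $\Env$ and the even moves to the player $\Prog$.
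The first move, the \emph{root call}, calls a name $x_0$ of type $\theta$. Each
later move is \emph{made in} the latest call $\alpha$ that has not returned. It
is either the return of $\alpha$ or a call of a name in the set $V(\alpha)$ of
\emph{visible} names, which is defined as follows.
\begin{itemize}
\item If $\alpha$ is the root call, or calls a name introduced by the root call,
then $V(\alpha)$ consists of the names that $\alpha$ introduces.
\item If $\alpha$ calls a name introduced by a call made in $\beta$, then
$V(\alpha)$ consists of $V(\beta)$ and the names that $\alpha$ introduces.
\end{itemize}
No move follows the \emph{root return}, and a play that contains it is
\emph{complete}. By induction, the moves made in $\alpha$ belong to the player
who did not make $\alpha$, and the names in $V(\alpha)$ were introduced by the
player who did.

A player can produce moves by evaluating terms. It keeps a stack of evaluation
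contexts and a table $\tau$ that assigns terms to its own names. When the other
player calls $x$ with arguments $\vec a$, it evaluates $\tau(x)\,\vec a$. When
the other player returns, it pops a context $U$ and evaluates $U[\myskip]$.
Evaluation starts from the heap of the move just received, and can stop in three
ways.
\begin{itemize}
\item At $\myskip$, the player returns, with the current heap.
\item At $U[y\,\vec N]$, where $y$ is a name and $\vec N$ is its full list of
arguments, the player pushes $U$ and calls $y$, with the current heap. It passes
the integer arguments directly and enters the others in $\tau$ under fresh
names.
\item At $\wrong$, the player faults.
\end{itemize}

For a closed term $M$, let $\Plays(M)$ consist of the plays in which $\Prog$
moves in this way starting from $\tau(x_0)=M$, and which end either with a move
of $\Prog$, or with a move of $\Env$ after which $\Prog$ can fault. The moves and
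heaps of $\Env$ are arbitrary, subject to forming a play. Apart from the labels,
$\Plays(M)$ depends only on the simple type of $M$.

Both players can evaluate terms. Given a closed command $U[M\,\vec N]$ in which
$M$ is fully applied, let $\Prog$ start with $\tau(x_0)=M$. Let $\Env$ start by
evaluating $U[x_0\,\vec N]$, and let it finish by evaluating $U[\myskip]$ after
the root return. We call this an \emph{interaction}. The next lemma concerns
only control, so it holds with additional constants and with extended heaps.

\begin{lem}\label{lem:decomp}
The finite runs of $U[M\,\vec N]$ correspond to the interactions from the same
heap, with the same evaluation steps and the same outcome. The moves of an
interaction form a play.
\end{lem}
\begin{proof}
Read back a state of the interaction as follows. Put the current term inside the
stacked contexts of both players, in the order of the pending calls, and
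repeatedly replace names by their table entries. This terminates, since an entry
contains only older names. A move leaves the read-back unchanged, and an
evaluation step of either player is the same step of the read-back.

For the converse it suffices that only finitely many moves occur between two
evaluation steps. If a call of $y$ is followed at once by a call of $y'$, then
$y'$ occurs in $\tau(y)$ and is older than $y$. A return is never followed at
once by a call, and it shortens the stack.

It remains to check visibility. By induction, a term evaluated in a call
$\alpha$ has its free names in $V(\alpha)$, and so do the contexts pushed and
the table entries created in $\alpha$. Indeed, evaluation creates no free names,
and the definition of $V$ describes the names that $\tau(x)\,\vec a$ can contain.
\end{proof}

\subsection{The Ownership Game}

Let $\pi$ be a play with labels $L_1,\dots,L_n$. The \emph{ownership game} on
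$\pi$ starts with $f_0=\nil$. At step $t$, the player who made $m_t$ must choose
a splitting
\[
h_t=f_{t-1}\cdot a_t\cdot f_t\qquad\text{with }a_t\in L_t,
\]
where $f_t$ must be $\nil$ if $m_t$ is the root return. Thus $f_{t-1}$ is the
part that the other player kept, which has to be intact. The part $a_t$ is
handed over, and $f_t$ is kept. A player who cannot split loses. If all $n$
steps are taken, the player who made $m_n$ wins. The game is finite, so exactly
one player has a winning strategy. That strategy may depend on all of $\pi$,
including its future.

The \emph{closure} of $\Gamma\vdash_\Delta M:\theta$ is the judgment
$\vdash\overline M:\overline\theta$ obtained by abstracting first $\Gamma$ and
then $\Delta$.

\begin{defi}
For closed $M$ and $\theta$, write $M\models\theta$ if $\Prog$ wins the
ownership game on every play in $\Plays(M)$. Let $\Valid$ be the set of
judgments whose closures satisfy $\overline M\models\overline\theta$.
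\end{defi}

\subsection{Replaying the Winner}\label{sec:replay}

Fix a play $\pi$ of $\theta$. Let $X$ be the winner of its game and $Y$ the
loser. Choose a location $u$ for $\oplus$ and a different cell
$z\in\Loc\cup\Aux$, the \emph{clock}, both outside all the heaps $h_t$.

Let $m_t$ be a move of $X$ other than the root return. Define $I_t$ to be the
set of subheaps $f$ of $h_t$ such that $X$ wins from step $t+1$ when $f_t=f$.
Taking the disjunction over these $t$, put
\[
I=\bigvee_t\,(z\mapsto t)*I_t,\qquad z_t=[z\mapsto t],\qquad R_t=I.
\]
If $t=0$, or if $m_t$ is the root return, put instead $I_t=\{\nil\}$,
$z_t=\nil$ and $R_t=\emp$. Also put $L_{n+1}=\false$ and $R_{n+1}=\emp$. The
invariant $I$ is a finite set, and is in general imprecise.

Call $t$ \emph{active} if $m_t$ is a move of $Y$ other than the root return. For
active $t$, the definition of a winning position gives
\begin{equation}\label{eq:win}
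\begin{gathered}
\text{if }h_t=f\cdot a\cdot g\text{ with }f\in I_{t-1}\text{ and }a\in L_t,
\text{ then }t<n\text{ and}\\
h_{t+1}=g\cdot a'\cdot f'\text{ for some }a'\in L_{t+1}\text{ and }f'\in I_{t+1}.
\end{gathered}
\end{equation}

We now define a term $T_y$ for each name $y$ introduced by $X$, and also for
$y=x_0$ if $X=\Prog$. Give $T_y$ one parameter for each binder of the type of
$y$. To type these terms, we reassign types to the names along the play. A call
by $X$ instantiates the $\Pi$-binders with its integers, as before. A call of $y$
by $Y$ instantiates them with the integer parameters of $T_y$. This gives open
types $\hat\theta_y$ and open labels $\hat L_t$, from which the integers of
$\pi$ recover the closed ones.

For each active $t$, take a variable $k_t$ of the first-order type
\[
\kappa_t=\Pi_{\vec\imath}\,\tr{\hat L_t*R_{t-1}}{\hat L_{t+1}*R_{t+1}},
\]
where $\vec\imath$ lists the integer variables in scope at its use below. We
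leave the application of $k_t$ to $\vec\imath$ implicit. Its \emph{canonical
implementation} is the family of $\spec$ commands for these triples.

Let $\alpha=m_{t_0}$ be a call by $Y$. Let $\beta_1,\dots,\beta_r$ be the calls
made in $\alpha$, and let $\beta_j$ return at move $t_j$. Write $D_\beta$ for the
call $\beta$, read as a term, with each name $y$ that it introduces replaced by
$T_y$. Define
\begin{align*}
B_\alpha&=k_{t_0};\ D_{\beta_1};\ k_{t_1};\ \cdots;\ D_{\beta_r};\ k_{t_r},\\
T_y&=\lambda(\text{parameters}).\ \bigoplus\{B_\alpha\mid\alpha
\text{ is a call of $y$ in }\pi\}.
\end{align*}
If $\beta_r$ does not return, the last $k_{t_r}$ is replaced by $\Omega$. An
empty choice is $\Omega$. In each branch of $T_y$, the names introduced by
$\alpha$ are renamed to the parameters. The definition is well founded, since
$B_\alpha$ refers only to later calls.

\begin{lem}\label{lem:typing}
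The following are derivable in $\Sys$ under the assumptions $k_t:\kappa_t$.
\begin{enumerate}
\item If $X=\Prog$, then $T_{x_0}:\theta$.
\item If $X=\Env$ and the root call has head $\tr{L_1}{B}$, then
$\lambda x_0.D_{m_1}:\theta\to\tr{L_1*I}{B*I}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\alpha$ be a call by $Y$ other than the root call, with open head
$\tr{\hat A}{\hat B}$. We show, from the last such call to the first, that
$B_\alpha:\tr{\hat A*I}{\hat B*I}$ under the assumptions
$y:\hat\theta_y\otimes I$ for $y\in V(\alpha)$.

Suppose that $y$ is introduced by $\beta_j$. A call of $y$ sees only its own
parameters and $V(\alpha)$. So the induction hypothesis, the rule for $\oplus$
and the distribution axioms give $T_y:\hat\theta_y\otimes I$. The name called by
$\beta_j$ is in $V(\alpha)$. Hence $D_{\beta_j}$ has the head of $\beta_j$ as its
type, with $I$ added on both sides. The types $\kappa_t$ link these triples in
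sequence. The sequence ends in one of three ways: with $k_{t_r}$ where
$m_{t_r+1}$ is the return of $\alpha$, with $k_n$, whose postcondition is false,
or with $\Omega$. In each case we obtain the postcondition $\hat B*I$.

For (1), apply the same argument to the root call. Its parameters acquire the
required types by $\hat\theta_y\preceq\hat\theta_y\otimes I$. Since $R_0=\emp$,
and $R_t=\emp$ at the root return, $I$ does not appear in the resulting head.
For (2), use $x_0$ at the type $\theta\otimes I$ and apply it to the terms $T_y$.
\end{proof}

\begin{lem}\label{lem:replay}
Let $X$ evaluate the terms above, with the canonical implementations. Suppose
that the moves so far are $m_1,\dots,m_t$, that $t$ is active, and that $X$
receives the heap $h_t\cdot z_{t-1}\cdot w$, where $w$ consists of auxiliary
cells other than $z$. If $t<n$, then $X$ can make the move $m_{t+1}$ with the
heap $h_{t+1}\cdot z_{t+1}\cdot w$. If $t=n$, then $X$ can fault.
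\end{lem}
\begin{proof}
At each call $\alpha$ by $Y$, let $X$ choose the branch $B_\alpha$. This is
possible because $u$ is unallocated. The integer variables then have their
values from $\pi$, and the command executed after $m_t$ is
$\spec(L_t*R_{t-1},\,L_{t+1}*R_{t+1})$. When it finishes, $B_\alpha$ makes the
move $m_{t+1}$.

The clock selects the disjunct of $I$. So every $(L_t*R_{t-1})$-remainder of the
current heap has the form $g\cdot w$, where $h_t=f\cdot a\cdot g$ with
$f\in I_{t-1}$ and $a\in L_t$. If $t=n$, there is no such remainder
by~\eqref{eq:win}, and the command can fault. If $t<n$, then \eqref{eq:win}
gives, for each remainder,
\[
h_{t+1}\cdot z_{t+1}\cdot w=(a'\cdot f'\cdot z_{t+1})\cdot(g\cdot w)
\ \in\ (L_{t+1}*R_{t+1})*\{g\cdot w\}.
\]
Hence this heap is an outcome of the command.
\end{proof}

\subsection{The Greatest Sound Extension}

We apply the construction twice, once for each possible winner.

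\begin{prop}\label{prop:refute}
If $M\not\models\theta$, then there are a judgment
$\vdash K:\theta\to\vec\kappa\to\tr AB$ derivable in $\Sys$, with $\vec\kappa$
first-order, and implementations $\vec c$ of $\vec\kappa$, such that
$\ff{KM}\,\vec c$ does not satisfy $\tr AB$.
\end{prop}
\begin{proof}
Take $\pi\in\Plays(M)$ won by $\Env$. Fix evaluations of $M$ that produce it,
including the final fault if there is one. Choose $u,z\in\Loc$ that these
evaluations neither access nor have in any of their heaps. The evaluations
remain possible when the cell $z$ is added.

Let $K=\lambda x_0.\lambda\vec k.D_{m_1}$, and let $\vec c$ be the canonical
implementations. Since $I$ is a finite set of ordinary heaps,
Lemma~\ref{lem:typing} types $K$ with ordinary assertions. Since $\Env$ wins, we
have $h_1\in L_1*I_1$, so $h_1\cdot z_1$ satisfies the precondition $L_1*I$. By
Lemmas~\ref{lem:decomp} and~\ref{lem:replay}, $KM\vec c$ has a run from this
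heap that follows $\pi$.

If $\pi$ ends with a move of $\Env$, then $M$ can fault. If it ends with a move
of $\Prog$ and is not complete, then $k_n$ can fault. If it is complete, the run
terminates with the heap $h_n\cdot z_{n-1}$. This heap is not in the
postcondition $L_n*I$. Otherwise $h_n=f\cdot a$ with $f\in I_{n-1}$ and
$a\in L_n$, and $\Prog$ would win from a position in $I_{n-1}$.
\end{proof}

\begin{prop}\label{prop:link}
Let $\vdash C:\theta_1\to\cdots\to\theta_r\to\vec\kappa\to\tr AB$ be derivable
in $\Sys$, with $\vec\kappa$ first-order. If $M_j\models\theta_j$ for each $j$,
and $\vec c$ implements $\vec\kappa$, then $\ff{C\vec M}\,\vec c$ satisfies
$\tr AB$.
\end{prop}
\begin{proof}
A \emph{substitute} at $\theta_j$ is a term $T_{x_0}$ built from a play of
$\theta_j$ won by $\Prog$, with an auxiliary clock and with the $k_t$ replaced by
constants for their canonical implementations. Add constants $b_1,\dots,b_r$ to
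the language. The constant $b_j$ may step to $M_j$, which we call an
\emph{original step}, or to any substitute at $\theta_j$.

Let $h\in A$, and let $o\in(\ff{C\vec M}\,\vec c)(h)$. Then $C\,\vec b\,\vec c$
has a run from $h$ with outcome $o$. Choose such a run with the fewest original
steps. We claim that it has none.

Suppose that it has the step $U[b_j\vec N]\to U[M_j\vec N]$. By
Lemma~\ref{lem:decomp}, the rest of the run is an interaction in which $\Prog$
evaluates this one invocation of $M_j$. Everything else, including all other
invocations of $M_j$, is evaluated by $\Env$. The term $M_j$ contains none of
the added constants and does not touch auxiliary cells. Deleting those cells
from the moves gives a play $\pi$. Either $\pi$ is complete, or the run ends
with a fault by one of the players before the root return. In all cases
$\pi\in\Plays(M_j)$, so $\Prog$ wins on $\pi$.

Build a substitute $T$ from $\pi$. Choose its clock $z$ outside all heaps of the
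run and different from the clocks of the substitutes used in it. Let $b_j$ step
to $T$ instead of $M_j$. By Lemma~\ref{lem:replay}, $T$ can make the same moves
as $M_j$, and can fault if $M_j$ did. The heaps differ only in the cell $z$,
which disappears at the root return. All steps of $\Env$, including a fault,
remain possible. Ordinary commands ignore $z$, and for a $\spec$ command of
another substitute the cell $z$ is just part of every remainder. By
Lemma~\ref{lem:decomp} we obtain a run with outcome $o$ and one original step
fewer. This contradiction proves the claim.

Let $d_j$ be the join of the denotations of the finitely many substitutes to
which $b_j$ steps in the chosen run. Lemmas~\ref{lem:spec}, \ref{lem:kripke}
and~\ref{lem:typing} give $d_j\in\KK[\theta_j]_{\emp}$. By
Lemma~\ref{lem:kripke} again, $\ff C\,\vec d\,\vec c$ satisfies $\tr AB$. If
$b_j$ is interpreted by $d_j$, then no step of the run enlarges the set of
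outcomes denoted by the current configuration. Hence
$o\in(\ff C\,\vec d\,\vec c)(h)\subseteq B$.
\end{proof}

\begin{thm}\label{thm:main}
The set $\Valid$ is a sound extension of $\Sys$, and it contains every sound
extension of $\Sys$.
\end{thm}
\begin{proof}
First we show that $\Valid$ is closed under the rules. Consider an instance of a
rule with premises $\Gamma_j\vdash_{\Delta_j}M_j:\theta_j$ in $\Valid$, for
$1\le j\le r$, and conclusion $\Gamma\vdash_\Delta M:\theta$. Take variables
$x_j$ of the closed types $\overline{\theta_j}$. Applied to the variables of
$\Delta_j$ and $\Gamma_j$, the variable $x_j$ has type $\theta_j$. Apply the rule
to these terms and abstract all variables. This derives in $\Sys$ a judgment
\[
\vdash G:\overline{\theta_1}\to\cdots\to\overline{\theta_r}\to\overline\theta
\qquad\text{with}\qquad
\ff{G\,\overline{M_1}\cdots\overline{M_r}}=\ff{\overline M}.
\]
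If $\overline M\not\models\overline\theta$, take $K$ from
Proposition~\ref{prop:refute}. Then $C=\lambda\vec x.K(G\vec x)$ contradicts
Proposition~\ref{prop:link}. So the conclusion is in $\Valid$.

Soundness is Proposition~\ref{prop:link} with $r=1$ and $C=\lambda x.x$.

Finally, suppose that an extension contains a judgment outside $\Valid$. It
contains the closure $\vdash\overline M:\overline\theta$ of that judgment, and
the derivable judgment for $K$ given by Proposition~\ref{prop:refute}. So it
contains $\vdash K\overline M:\vec\kappa\to\tr AB$, and is not sound.
\end{proof}

It follows that axioms which are sound when added to $\Sys$ one at a time are
sound when added together. Coherence needs no separate proof: the meaning of a
judgment in $\Valid$ is the standard denotation of its term, and no derivation
enters into it.

\subsection{An Example}\label{sec:example}

The set $\Valid$ is strictly larger than $\Sys$, and it goes beyond the Kripke
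model $\KK$. Let $\varepsilon=\tr\emp\emp$, and consider
\[
W=\lambda F.\,F(\lambda c.\,[1]:=1;\ c;\ [1]:=0)\ :\
((\varepsilon\to\varepsilon)\to\varepsilon)\to\tr{1\mapsto0}{1\mapsto0}.
\]
On each play of $W$, $\Prog$ wins by keeping exactly cell $1$ until the root
return. As long as $\Env$ can split, this cell is intact, so $W$ does not fault.
The move just before the return of $F$ is either the call of $F$ or a return of
the callback. In both cases the cell holds $0$. So the judgment is in $\Valid$.

To see that it is not derivable, let $c_1$ fault on $\nil$ and on $[1\mapsto1]$.
Let $e$ fault on $\nil$ and take $[1\mapsto0]$ to $[1\mapsto1]$. Neither command
has any other outcomes, and both are local. Define a continuous function by
\[
\Phi(G)=\begin{cases}
e&\text{if $G(\bot)$ faults on $\nil$ and $G(c_1)$ faults on $[1\mapsto0]$},\\
\bot&\text{otherwise.}\end{cases}
\]
Suppose that $G\in\KK[\varepsilon\to\varepsilon]_q$ and $\Phi(G)=e$. Then
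$\nil\notin q$, because $G(\bot)$ does not fault on $q$. If $[1\mapsto0]\in q$,
then $[1\mapsto1]\in q$, since otherwise $c_1\in\KK[\varepsilon]_q$ and $G(c_1)$
could not fault on $[1\mapsto0]$. Hence $e\in\KK[\varepsilon]_q$. This proves
$\Phi\in\KK[(\varepsilon\to\varepsilon)\to\varepsilon]_{\emp}$. But
$\ff W\Phi=e$, which violates $\tr{1\mapsto0}{1\mapsto0}$. By
Lemma~\ref{lem:kripke}, the judgment is not derivable in $\Sys$.

\section{Conjunction Rule}\label{sec:conj}

Fix assertions $Q_1,\dots,Q_m,Q$ over $\Delta$, with $m\ge1$. Consider the rule
\begin{equation}\label{eq:conj}
\frac{\Gamma\vdash_\Delta M:\tr P{Q_1}\quad\cdots\quad
\Gamma\vdash_\Delta M:\tr P{Q_m}}{\Gamma\vdash_\Delta M:\tr PQ}
\end{equation}
for all $\Gamma$, $M$ and $P$. Hoare's rule is the case $Q=Q_1\wedge Q_2$, since
different preconditions can first be strengthened to their conjunction.

We say that $Q$ \emph{covers} $Q_1,\dots,Q_m$ if the following holds for all
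values of $\Delta$: whenever $b_1\in Q_1,\dots,b_m\in Q_m$ are subheaps of a
common heap, some $b_j$ belongs to $Q$.

\begin{thm}\label{thm:conj}
If $Q$ covers $Q_1,\dots,Q_m$, then $\Valid$ is closed under
rule~\eqref{eq:conj}. In particular, all these rules can be added to $\Sys$
together, with no restriction on invariants. If $Q$ does not cover
$Q_1,\dots,Q_m$, then $\Sys$ with rule~\eqref{eq:conj} derives a false triple
for a closed command.
\end{thm}
\begin{proof}
Suppose that $Q$ covers $Q_1,\dots,Q_m$. The closures of the premises and of the
conclusion have the same plays, and their labels differ only at the root return.
On a play that is not complete, the games therefore coincide. On a complete play
with final heap $h_n$, there is a $j$ such that every subheap of $h_n$ in $Q_j$
is in $Q$. Otherwise we could choose for each $j$ a subheap in $Q_j\setminus Q$,
contrary to covering. A winning strategy for the $j$th premise is then winning
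for the conclusion.

Now suppose that covering fails for the values $\vec v$ of the variables
$\vec\imath$ of $\Delta$. Then there is a heap $h$ with subheaps
$b_j\in Q_j\setminus Q$. We adapt Reynolds's counterexample. Write
$h=b_j\cdot g_j$, let $G=\{g_1,\dots,g_m\}$, and let $\phi$ be
$\vec\imath=\vec v$. Assume $k:\tr G\emp$. Framing by $\{b_j\}\wedge\phi$ gives
$k:\tr{\{h\}\wedge\phi}{Q_j}$ for each $j$. Apply rule~\eqref{eq:conj}, abstract
$k$ and $\vec\imath$, and instantiate with $\vec v$. This gives
\[
\vdash(\lambda\vec\imath.\lambda k.k)\,\vec v\ :\
\tr G\emp\to\tr{\{h\}}{Q[\vec v/\vec\imath]}.
\]
Choose a location $z$ outside $h$, and put
\[
R=(z\mapsto0)\vee(z\mapsto1*G),\qquad
D=\mylet{s=[z]}{\ifz\,s\,([z]:=1)\,\Omega}.
\]
Then $D:\tr{G*R}{R}$, because $z\mapsto1*G$ entails $R$. Framing the displayed
type by $R$ and applying the term to $D$ gives a closed command of type
$\tr{\{h\}*R}{Q[\vec v/\vec\imath]*R}$. It takes $h\cdot[z\mapsto0]$ to
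$h\cdot[z\mapsto1]$. The first heap satisfies the precondition. The second
satisfies the postcondition only if some $b_j$ is in $Q$, which is not the case.
\end{proof}

For example, $Q_1\wedge Q_2$ covers $Q_1,Q_2$ whenever $Q_1\vee Q_2$ is
\emph{precise}, meaning that each heap has at most one subheap satisfying it.
But covering does not require precision. For every $R$, the assertion
$E\mapsto E'*R$ covers $E\mapsto-*R$ and $E\mapsto E'*\true$. So a fact about
the contents of a cell, established in one proof, can be imported into another.

Covering implies $(Q_1*r)\cap(Q_2*r)\subseteq Q*r$ for every predicate $r$. An
inclusion of this form is the only use of precision in the treatment of
conjunction in~\cite[Section~5]{BTY}. The binary rule can therefore also be
interpreted in the original categories of~\cite{BTY}.

\section{Completeness for Frame Rules}\label{sec:frame}

A \emph{frame schema} $\theta\preceq\theta'$ is a pair of $\otimes$-free types
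that differ only in their assertions, where each assertion is a finite, possibly
empty, $*$-product of metavariables. An \emph{instance} replaces the
metavariables by assertions. A $\Pi$-bound variable may occur in the assertion
for $R$ only if all occurrences of $R$ are in its scope. After distributing
$\otimes$, the higher-order frame rules of~\cite{BTY} have this form.

The triples of $\theta$ form a tree. Its root is the head of $\theta$, and the
children of the head of a type are the heads of its argument types. A node is
\emph{positive} at even depth and \emph{negative} at odd depth. For a
metavariable $R$ and a node $\ell$, let $\delta_R(\ell)$ be the number of
occurrences of $R$ in the precondition at $\ell$ in $\theta'$, minus the number
in $\theta$. Define $\delta'_R(\ell)$ in the same way for postconditions.

\begin{thm}\label{thm:frame}
For a frame schema, the following are equivalent.
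\begin{enumerate}
\item For every $R$, we have $\delta_R=\delta'_R$ and
$\delta_R(\mathrm{root})\ge0$, and $\delta_R(\ell)\ge\delta_R(\ell')$ whenever
$\ell$ is positive and $\ell'$ is its parent or one of its children.
\item Every instance is derivable by the subtyping rules of $\Sys$.
\item Adding all instances to $\Sys$ gives a sound extension.
\item Adding all instances to $\Sys$ derives no false triple for a closed
command.
\end{enumerate}
\end{thm}
\begin{proof}
The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) follow from the soundness
of $\Sys$ and Definition~\ref{def:sound}.

\smallskip
(1)$\Rightarrow$(2). By transitivity we may change the exponents of one
metavariable at a time. So let the two types differ only in the powers of one
assertion $R$, by $\delta=\delta_R$. Write $R^d$ for the $d$-fold $*$-product.

First suppose that $R$ mentions no $\Pi$-bound variable. We use induction on the
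depth of the tree. Let $d=\delta(\mathrm{root})\ge0$. We have
$\theta\preceq\theta\otimes R^d$, and after distribution the heads of
$\theta\otimes R^d$ and $\theta'$ are equivalent. It remains to derive
$\psi'\preceq\psi\otimes R^d$ for corresponding argument types $\psi$ of
$\theta$ and $\psi'$ of $\theta'$. The differences for this pair are $d-\delta$.
They are nonnegative at the head of $\psi$, by~(1). They satisfy the
inequalities between adjacent nodes, because both the signs and the polarities
have been reversed. So the induction hypothesis applies.

Otherwise, let $\varphi$ and $\varphi'$ be the bodies, in $\theta$ and
$\theta'$, of the innermost $\Pi$ that binds a variable of $R$. Outside these
bodies $\delta$ is zero. By~(1), the value of $\delta$ at their head is
nonnegative if that node is positive, and nonpositive if it is negative. The
first case, applied to the bodies, gives $\varphi\preceq\varphi'$ or
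$\varphi'\preceq\varphi$ respectively. The structural rules then give
$\theta\preceq\theta'$.

\smallskip
(4)$\Rightarrow$(1). Suppose that (1) fails for $R$. Drop the subscript $R$, and
consider sequences of moves $\rho$ that form a play of the shape of $\theta$,
with all integer arguments $0$. Define the \emph{balance} of $\rho$ as a running
sum. A call at a positive node $\ell$ adds $\delta(\ell)$, and its return
subtracts $\delta'(\ell)$. At a negative node the signs are reversed. We find a
$\rho$ whose balance becomes negative, or is nonzero at the root return.

Let $\ell_0,\ell_1,\dots$ be a path from the root. A play can descend this path,
each call invoking a name introduced by the preceding call.
\begin{itemize}
\item If $\delta(\ell_0)<0$, take the root call alone. If
$\delta(\ell_0)<\delta(\ell_1)$, take the first two calls.
\item Suppose that the inequality fails between $\ell_m$ and $\ell_{m+1}$, where
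$m\ge1$. Descend to $\ell_{m+1}$. The name just called was introduced by a call
made in the call at $\ell_{m-1}$, so the name at $\ell_m$ is visible again. Call
it, then call its new argument at $\ell_{m+1}$, and repeat. Every round is legal
for the same reason, and every round lowers the balance.
\item If $\delta\ne\delta'$, take a node of least depth where they differ.
Descend to it and return from all calls. The final balance is nonzero.
\end{itemize}

Let $N$ exceed the total number of occurrences of $R$ in the labels along
$\rho$, counted in both $\theta$ and $\theta'$. Put
$h=[1\mapsto0,\dots,N\mapsto0]$. Instantiate $R$ by
$\bigvee_{j=1}^N j\mapsto0$ and all other metavariables by $\emp$. Then $R^d$
consists of the subheaps of $h$ with exactly $d$ cells.

Consider $\lambda x.x$ at the type $\theta\to\theta'$. Let $\pi$ be the play,
with all heaps equal to $h$, in which $\Env$ makes each move of $\rho$ on one
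side and $\Prog$ copies it to the other. Here $\Env$ makes the odd moves of
$\rho$ in $\theta'$ and the even ones in $\theta$. These moves are legal. By
induction, the names visible in $\Prog$'s copy of a call $\alpha$ are exactly
$\Prog$'s copies of the names in $V(\alpha)$. Thus $\pi\in\Plays(\lambda x.x)$.

In the game on $\pi$, the number of cells that $\Prog$ keeps after each pair of
moves is forced to equal the balance. By the choice of $N$, $\Env$ can always
split. So $\Env$ wins, and Proposition~\ref{prop:refute} gives a term $K$ that
refutes $\lambda x.x:\theta\to\theta'$. This judgment is derivable from the
instance.

It remains to replace the commands $k_t$ in $K$ by programs. Take
\[
k_t=\lambda\vec\imath.\ \mylet{s=[z]}{\ifz\,(s-(t-1))\,C_t\,\Omega},
\]
where $C_t$ is $[z]:=t+1$ if $t<n$, and is $\free(0)$ if $t=n$. Every element of
$L_t*I_{t-1}$ is a subheap of $h$, and all heaps of $\pi$ equal $h$. So
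\eqref{eq:win} says that $L_t*I_{t-1}\subseteq L_{t+1}*I_{t+1}$ for $t<n$, and
that $L_n*I_{n-1}$ is empty if $n$ is active. Hence $k_t:\kappa_t$ is derivable.
These programs perform the transitions and the fault used in
Proposition~\ref{prop:refute}. Therefore $K(\lambda x.x)\,\vec k$ is a closed
command with a derivable false triple.
\end{proof}

For types with a single path, list the values of $\delta$ from the root. The
second-order frame rule is $(1,1)$, and the third-order rule displayed
in~\cite[Section~3]{BTY} is $(1,0,1)$. Both satisfy~(1). The schema $(1,0,0,1)$
is unsound, although its balance stays nonnegative on a single descent. It fails
because the environment can re-enter the callback, which then has to hand over
the invariant a second time.

\section{Related Work}

The type system, the standard semantics and the Kripke argument of
Lemma~\ref{lem:kripke} are from Birkedal, Torp-Smith and Yang~\cite{BTY}. For
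first-order specifications, Yang and O'Hearn~\cite{YO02} proved a completeness
result for the ordinary frame rule. The commands $\spec(p,q)$ come from the work
of Calcagno, O'Hearn and Yang~\cite{COY07}, and from the greatest relations
of~\cite{OYR}. We know of no earlier completeness theorem for higher-order frame
rules.

O'Hearn, Yang and Reynolds~\cite{OYR} reconcile the second-order frame rule with
conjunction by requiring precise invariants or precise preconditions. Gotsman,
Berdine and Cook~\cite{GBC11} study the analogous trade-off in concurrent
separation logic. The higher-order logics of~\cite{BY08,SBRY11} omit
conjunction. Theorem~\ref{thm:conj} leaves invariants and preconditions
unrestricted, and finds the exact condition on postconditions.

Pottier's generalized frame rules, proved sound in~\cite{SBP13}, capture
well-bracketed uses of state, and the example of Section~\ref{sec:example} is of
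that kind. The languages of~\cite{SBRY11,SBP13} have higher-order store, which
we do not treat.

The idea of a game in which two players split the states of a fixed trace is due
to Melli\`es and Stefanesco~\cite{MS17}. They use it to prove the soundness of
first-order concurrent separation logic. We play such games on higher-order
traces, and prove that they characterize all sound judgments. Birkedal et
al.~\cite{BDJST17} derive trace properties from separation-logic specifications.

Visibility and bracketing come from game semantics~\cite{HO00}, and our
operational presentation follows Laird~\cite{Lai07} and Jaber and
Murawski~\cite{JM21}. Defining a term from a play with the help of a state cell
goes back to Abramsky and McCusker~\cite{AM97}. The additional point in
Section~\ref{sec:replay} is that the winning positions make this term typable.
Choosing a substitute with knowledge of the whole run is a use of prophecy in
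the sense of Abadi and Lamport~\cite{AL91}. Zhang, Gregersen and
Tassarotti~\cite{ZGT26} use prophecies of traces in a completeness proof for
logical atomicity.

\section{Conclusion and Future Directions}

The soundness theorem for separation-logic typing has a strongest form. A
judgment can be added to $\Sys$ exactly when its term wins the ownership game on
every play, and all such judgments can be added at once. This settles which
postconditions can be combined, and shows that the original subtyping rules are
complete for frame schemata.

Three questions remain. First, we describe $\Valid$ by games and not by
syntax-directed rules, and we have not built a quotient model for it like the
one in~\cite{BTY}. Second, Definition~\ref{def:sound} quantifies over all local
implementations of library procedures. The counterexamples of
Sections~\ref{sec:conj} and~\ref{sec:frame} are closed programs, but we do not
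know whether a greatest extension exists when soundness is required of closed
programs only. Third, the second system of~\cite{BTY}, with precise invariants
and unrestricted conjunction, is not contained in $\Valid$. Our invariant $I$ is
imprecise, so our proof does not decide whether that system also has a greatest
sound extension.

\end{document}
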